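\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{Real spectrum forces Clairaut's law\\ in $\PT$-symmetric curved strips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the Laplace--Beltrami operator with $\PT$-symmetric Robin conditions of strength $\alpha$ in a strip of variable curvature about a closed geodesic. If the strip is analytic and the spectrum is real for all large $\alpha$, we prove that the billiard conserves the angle of incidence near the normal direction. Otherwise there are eigenvalues with imaginary part at least $c\,\alpha\log\alpha$ along a sequence $\alpha\to\infty$. Such eigenvalues also occur for an open dense set of smooth metrics, regardless of the sign of the curvature. Among analytic strips of non-negative curvature which are not of Zoll type, the spectrum is real for every $\alpha$ exactly for surfaces of revolution. Among strips of non-positive curvature, it is so exactly for the flat ones.
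\end{abstract}

\tableofcontents

\section{Introduction}

Membranes, cavities and confined quantum particles all lead to the eigenvalue problem for the Laplacian. When the walls exchange energy with the surroundings, the problem is no longer self-adjoint. If one wall amplifies as strongly as the opposite wall absorbs, the eigenvalues may nevertheless stay real. This paper asks which geometries permit such a balance.

Let $\Omega$ be a mirror-symmetric tubular neighbourhood, of half-width $a$, of a closed geodesic $\Gamma$ on a surface, and let $y$ be the signed distance to $\Gamma$. We consider
\begin{equation}\label{problem}
 -\Delta\psi=\lambda\psi\quad\text{in }\Omega,\qquad
 \partial_y\psi+i\alpha\psi=0\quad\text{for }y=\pm a,
\end{equation}
with a real constant $\alpha$. The problem is invariant under the product of the reflection $\mathcal P:y\mapsto-y$ and complex conjugation $\mathcal T$. Operators with this symmetry have been studied intensively since \cite{BB}. Reality of the spectrum is the first requirement for their quantum-mechanical interpretation \cite{SGH}.

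On an interval, and hence on a flat cylinder, the spectrum of \eqref{problem} is real for every $\alpha$ \cite{KBZ}. Flat waveguides with variable coupling are treated in \cite{BK,KT}. The curved model is due to Krej\v ci\v r\'ik and Siegl \cite{KS}, who analysed constant curvature by separation of variables. They found complex pairs for negative curvature, conjectured reality for positive curvature, and left the effect of non-constant curvature as an open problem. In the physics literature, symmetry breaking in two dimensions has been traced to degenerate levels, by perturbative and numerical arguments \cite{FG,GS}. We know of no earlier result which decides the question for curved strips where the variables do not separate.

The solvable cases suggest that the sign of the Gauss curvature $K$ decides. We show that reality also requires a conservation law. On a mirror-symmetric surface of revolution, a geodesic crossing the strip meets both boundary circles at the same angle; we call this \emph{Clairaut's law}. Our results are as follows.
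\begin{enumerate}
\item If $\Omega$ is analytic and Clairaut's law fails near normal incidence, then \eqref{problem} has eigenvalues with $\Im\lambda\ge c\,\alpha\log\alpha$ for a sequence $\alpha\to\infty$. The same conclusion holds for an open dense set of smooth strips. Nothing is assumed about the sign of $K$ (Theorem~\ref{main} and Corollary~\ref{cor}).
\item If $\Omega$ is analytic, $K\ge0$, and $\Omega$ is not a Zoll strip, then the spectrum is real for all $\alpha$ if and only if $\Omega$ is a surface of revolution (Theorem~\ref{positive}). In the excluded Zoll case, all geodesics that stay in the strip are closed.
\item If $\Omega$ is smooth and $K\le0$, then the spectrum is real for all $\alpha$ if and only if $K=0$ (Theorem~\ref{negative}).
\end{enumerate}

The mechanism is the following. At frequency $k>\alpha$, the amplifying wall has an infinite reflection coefficient at one angle of incidence, and a wave with this angle can glide along it. The absorbing wall has zero reflection coefficient at the same angle. Under Clairaut's law, the zero cancels the pole. Without it, a closed orbit made of billiard arcs and glides gains a factor $k^{1/2}$ per glide in a trace formula. Three glides are already incompatible with a real spectrum. To exclude cancellations between orbits, we use the orbits of least action.

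Amplification at a single angle is known in the theory of weakly stable hyperbolic boundary problems \cite{Ikawa,CG}; see \cite{KOP} for a one-dimensional example with logarithmically growing eigenvalues. Deducing spectrum in logarithmic regions from singularities of a trace is an idea from resonance theory \cite{SZ}. We also use Vodev's estimate of the Dirichlet-to-Neumann map \cite{Vodev} and a boundary determination argument of \cite{LSU}. Geometric rigidity results related to our Lemma~\ref{rigid} are in \cite{CH,HM}.

The paper is organized as follows. Section~\ref{S.model} introduces the operator and the billiard. Section~\ref{S.orbits} constructs the orbits, and Section~\ref{S.spectrum} derives the non-real eigenvalues from them. Section~\ref{S.sign} deals with curvature of one sign. Section~\ref{S.end} lists what remains open.

\section{Definition of the model}\label{S.model}

\subsection{The Hamiltonian}

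In Fermi coordinates, $\Omega=(\R/L\Z)\times(-a,a)$ carries the metric $f(x,y)^2\dd x^2+\dd y^2$, where $f$ is smooth and positive on $\overline\Omega$ and $\partial_y^2f+Kf=0$. We assume the mirror symmetry of \cite{KS} and choose $x$ to be the arc length on the boundary:
\[
 \boxed{\ f(x,-y)=f(x,y),\qquad f(x,\pm a)=1.\ }
\]
The strip is \emph{analytic} if $f$ is real-analytic near $\overline\Omega$. It is a \emph{surface of revolution} if $f$, or equivalently $K$, is independent of $x$.

Let $H_\alpha$ be the Laplace--Beltrami operator $-\Delta$ on the functions in $W^{2,2}(\Omega)$ which satisfy the boundary conditions in \eqref{problem}. It is m-sectorial and has compact resolvent \cite{KS}. We write $D=-i\partial_x$.

\subsection{The billiard map}

A unit-speed geodesic has momentum $\xi=f^2\dot x$. On the boundary, $\xi$ is the cosine of the angle with $\partial_x$. If a geodesic leaves one boundary circle at $x$ with small momentum $\xi$, it reaches the other at some $x'$ with momentum $\xi'$. By symmetry, the map $F(x,\xi):=(x',\xi')$ is the same for upward and downward crossings. We often lift $x$ to $\R$.

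Let $d(x,x')$ be the length of this arc. It is smooth and symmetric for $|x-x'|\le\epsilon_1$, with some $\epsilon_1>0$, and
\begin{equation}\label{generating}
 \xi=-\partial_1d,\qquad \xi'=\partial_2d,\qquad
 c(x'-x)^2\le d-2a\le C(x'-x)^2 .
\end{equation}
With $y$ as time, the motion has the Hamiltonian $-\sqrt{1-\xi^2/f^2}$. Hence
\[
 x'=x+\tau(x)\xi+O(\xi^2),\quad
 \xi'=\xi-\tfrac12\tau'(x)\xi^2+O(\xi^3),\quad
 \tau(x):=\int_{-a}^a\frac{\dd y}{f(x,y)^2}.
\]
We say that \emph{Clairaut's law holds} if $\xi'=\xi$ for all $x$ and all small $\xi$. In Sections~\ref{S.orbits} and~\ref{S.spectrum} we assume instead that, for some $j\ge2$,
\begin{equation}\label{H}
 \boxed{\ \xi'=\xi+g(x)\xi^j+O(\xi^{j+1}),\quad\text{where $g$ has finitely many zeros.}\ }
\end{equation}
An analytic strip satisfies either Clairaut's law or \eqref{H}. A smooth strip satisfies \eqref{H} whenever $\tau$ is a Morse function, which is an open and dense condition on $f$.

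If $j=2$, then $g=-\tau'/2$. If $j\ge3$, then $\tau$ is constant, and $g$ has zero mean because $\xi'\dd x'-\xi\dd x$ is exact. In both cases there are periodic functions $\Phi,\Psi$ with
\[
 \Phi'=g,\qquad \Psi'=g/\tau,
\]
and $\Phi$ is a strictly increasing function of $\Psi$. Namely, we take $\Phi=-\frac12e^{-2\Psi}$ for $j=2$ and $\Phi=\tau\Psi$ otherwise.

\begin{lemma}\label{adiabatic}
Assume \eqref{H} and fix $A>0$. If $\xi\ne0$ is small and $(x_m,\xi_m)=F^m(x,\xi)$ with $0\le m\le A/|\xi|$, then
\[
 \log(\xi_m/\xi)=\xi^{j-2}\big(\Psi(x_m)-\Psi(x)+O(\xi)\big).
\]
\end{lemma}
\begin{proof}
The function $\log|\xi|-\xi^{j-2}\Psi(x)$ changes by $O(\xi^j)$ in one step. By induction, $\xi_m/\xi$ stays bounded above and below, and the total change is $O(\xi^{j-1})$.
\end{proof}

Put $C_*:=4\exp(\max\Psi-\min\Psi)$. For small $p>0$, an orbit starting in $p/2\le|\xi|\le2p$ thus stays, for $A/p$ steps, in the zone
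\begin{equation}\label{zone}
 p/C_*<|\xi|<C_*p .
\end{equation}

\section{Closed orbits with glides}\label{S.orbits}

A \emph{link} is a triple $(u,v,w)$ of real numbers whose \emph{steps} $v-u$ and $w-v$ have modulus at most $\epsilon_1$. It represents the broken geodesic from $(u,a)$ through $(v,-a)$ to $(w,a)$. A \emph{chain} of type $(n,r)$ is a sequence of links $(u_i,v_i,w_i)$, $1\le i\le n$, with \emph{gaps}
\[
 \gamma_i:=u_{i+1}-w_i\ge0,\qquad u_{n+1}:=u_1+rL .
\]
The gaps represent glides along the upper boundary. Modulo translations by $L$, the chains form a compact set $\mathcal C_{n,r}$ of dimension $3n$.

Write $\gamma=\sum\gamma_i$ and $\mathcal L=\sum[d(u_i,v_i)+d(v_i,w_i)]$. Given $p>0$, the action and the time of a chain are
\[
 S:=\mathcal L+p\gamma,\qquad T:=\mathcal L+\gamma/p .
\]
Equivalently,
\begin{equation}\label{action}
 S=prL+\sum_i e(u_i,v_i,w_i),\qquad
 e(u,v,w):=d(u,v)+d(v,w)-p(w-u).
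\end{equation}

\begin{lemma}\label{minimizers}
Assume \eqref{H}. Let $\nu>0$ be small, let $p$ be small depending on $\nu$, and put $n=\lfloor\nu/p\rfloor$. Then every minimizer of $S$ on $\mathcal C_{n,3}$ has the following properties.
\begin{enumerate}
\item All its momenta are positive and lie in the zone \eqref{zone}.
\item At least three of its gaps are positive.
\item At each $v_i$ the incoming and outgoing momenta agree and are strictly smaller than $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
The constants $c,C,C_1$ below do not depend on $\nu$ and $p$.

\emph{Ad 1.} By \eqref{generating}, a step $t$ contributes at least $2a+ct^2-pt$ to $\sum e$. A chain with zero steps has $\sum e=4an$. A single step of modulus $\epsilon_1$ costs more than the amount $Cnp^2$ which the others can save, so a minimizer has no such step. Nor can all its gaps vanish. Indeed, the steps would then add up to $3L$, and $\sum e-4an\ge9cL^2/(2n)-3Lp>0$ for small $\nu$.

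Call a maximal run of links with no positive gap between them a \emph{cluster}. Vary the points $v_i$, the common endpoints of adjacent links, and the endpoints of the positive gaps. By \eqref{generating}, each cluster is a piece of an orbit of $F$ which starts and ends with momentum $p$. Lemma~\ref{adiabatic} gives the first claim. In particular, all steps lie between $cp$ and $Cp$. The links are therefore non-overlapping intervals of the circle $\R/3L\Z$, of total length between $c\nu$ and $C\nu$.

\emph{Ad 2 and 3.} Let $m(u):=\min_v[d(u,v)-p(v-u)]$. The minimizing arc arrives with momentum $p$, and $m'(u)$ is $p$ minus its initial momentum. By \eqref{H},
\[
 m(u)=\mathrm{const}+p^j\Phi(u)+O(p^{j+1}).
\]
Hence $e(u_i,v_i,w_i)\ge2m(u_i)-Cp^{j+1}$. On the other hand, every point $u$ is the start of a link with positive steps, of length at most $C_1p$, for which $e\le2m(u)+Cp^{j+1}$. Call $u$ \emph{vacant} if $[u,u+C_1p]$ meets no link of the minimizer. We may remove the $i$th link and insert a new one at a vacant point. Minimality gives
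\begin{equation}\label{exchange}
 \Phi(u_i)\le\Phi(u)+Cp\qquad\text{for all $i$ and all vacant $u$.}
\end{equation}

The function $\Phi$ has finitely many global minimum points $x_*$ on $\R/3L\Z$, and at least three. Surround them by fixed disjoint closed intervals, the \emph{wells}, which contain no other zeros of $g$. The non-vacant points have measure at most $C\nu$. So for small $\nu$, \eqref{exchange} confines all links to the wells. Since the links have total length at least $c\nu$, some $u_i$ is at distance at least $c\nu$ from every $x_*$, with a smaller $c$. By \eqref{exchange} again, there is a small $\delta=\delta(\nu)>0$ such that none of the points $x_*+\delta$ is vacant.

Thus each well contains a cluster which starts at some $u$ and ends at some $w\ge x_*+\delta$. Choose $\delta'=\delta'(\nu)>0$ so that $\Psi<\Psi(x_*+\delta)-\delta'$ on $I:=[x_*-\delta',x_*+\delta']$. Lemma~\ref{adiabatic} gives $\Psi(u)=\Psi(w)+O(p)$, so $u\notin I$. For small $p$, a step from a point of the well to the left of $I$ lowers the momentum, and a step from a point to the right of $I$ raises it. As the momentum is $p$ at both ends, $u$ lies to the left of $I$.

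At the interior points of this cluster the momentum is less than $p$. On either side of $I$ this follows from monotonicity, and in $I$ from Lemma~\ref{adiabatic}. A second cluster in the same well would lie on one side of $I$, where the momentum cannot return to $p$. So there is exactly one cluster in each well, and both claims follow.
\end{proof}

\section{Non-real eigenvalues}\label{S.spectrum}

\subsection{Preliminaries}

Assume \eqref{H}. We fix $\nu\le L/(5a)$ and then $p$, both small enough for Lemma~\ref{minimizers} and for the estimates below. Put
\[
 n=\lfloor\nu/p\rfloor,\quad s(\xi)=\sqrt{1-\xi^2},\quad \mu=s(p),\quad
 T_0=5L/p,\quad M=\lceil T_0/a\rceil+10 .
\]
Since $M=O(1/p)$, the confinement to \eqref{zone} holds for $2M+2$ steps. The only asymptotic parameter is now $h\to0$. We set
\[
 \alpha=\mu/h,\qquad k=1/h+\zeta,\qquad Y=a^{-1}\log(1/h),
\]
where $\zeta$ ranges over the box
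\[
 B_h:=\{|\Re\zeta|\le2h^{-1/10},\ C_0\le\Im\zeta\le2Y\}
\]
and $C_0$ is a large constant.

Let $\Lambda(k)$ be the Dirichlet-to-Neumann map of $\Delta+k^2$, taken with the outer normal. Let $\eta:=\sqrt{k^2-D^2}$, with the branch for which $\Im\eta\ge\Im k>0$. We use Vodev's theorem \cite[Thm.~1.1]{Vodev}, valid on every smooth compact manifold with boundary. It states that for every $\delta>0$ there is $C_\delta$ such that
\begin{equation}\label{vodev}
 \|i\Lambda(k)-\eta\|_{L^2(\partial\Omega)\to L^2(\partial\Omega)}\le\delta|k|
 \quad\text{if}\quad C_\delta\le\Im k\le(\Re k)^{1/2}.
\end{equation}

Near normal incidence we need the full WKB approximation; see \cite{Zworski} for the calculus. A symbol is called \emph{classical} if it is a finite sum $\sum h^lc_l$, with $c_l$ smooth and polynomial in $\zeta$ of degree at most $2l$. We use the left quantization. All expansions are truncated so late that the errors are $O(h^{4M})$. Such errors are called \emph{negligible}. The resulting operators are holomorphic in $\zeta$.

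For $|\xi|\le\xi_1$, with $\xi_1$ small and independent of $p$, the rays leaving the upper boundary with momentum $\xi$ foliate $\overline\Omega$. Let $t(x,y,\xi)$ be the length along these rays. Let $\varphi$ be the corresponding solution of the eikonal equation, with $\varphi(x,a,\xi)=x\xi$. The transport equations give approximate solutions $e^{i\varphi/h}e^{i\zeta t}\mathfrak a$ of $(\Delta+k^2)\psi=0$. Here $\mathfrak a$ is classical and equals $1$ for $y=a$, and $\mathfrak a_0>0$. Superposition in $\xi$ gives an approximate solution $Eu$ with upper boundary value $u$, for $u$ microlocalized in $|\xi|<\xi_1$. Write
\[
 Uu=Eu|_{y=-a},\qquad i\partial_yEu|_{y=a}=Nu,\qquad
 i\partial_yEu|_{y=-a}=N'Uu .
\]
Then $hN$ and $hN'$ are classical pseudodifferential operators with principal symbol $s$, and the symbol of $hN$ is
\begin{equation}\label{symbol}
 s(\xi)+h\big(\zeta/s(\xi)+i\partial_y\mathfrak a_0(x,a,\xi)\big)+\cdots .
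\end{equation}
The operator $U$ is a Fourier integral operator associated with $F$. At $y=-a$ we have $t\ge2a$, and each derivative of $e^{i\zeta t}$ costs only $h^{-1/10}$. Hence $\|U\|\le Ce^{-2a\Im\zeta}$. Since $\partial_\xi^2\varphi=-\tau+O(\xi)$ there, stationary phase in $\xi$ gives the kernel of $U$, lifted to $\R$, as
\begin{equation}\label{kernel}
 (2\pi h)^{-1/2}e^{-i\pi/4}\,e^{ikd(x,x')}\,\mathfrak b(x,x'),
\end{equation}
with $\mathfrak b$ classical and $\mathfrak b_0>0$ near the diagonal.

Choose three even cut-off functions with values in $[0,1]$:
\begin{itemize}
\item $\chi_0$ is supported in $|\xi|<\xi_1$ and equals $1$ on $|\xi|\le\xi_1/2$;
\item $\chi_1$ is supported in $p/(2C_*)<|\xi|<2C_*p$ and equals $1$ near the closure of \eqref{zone};
\item $\chi$ is supported in $p/2<|\xi|<2p$ and equals $1$ near $\pm p$.
\end{itemize}
Let $\mathcal R=(N+\alpha)^{-1}(N'-\alpha)$, in the sense of microlocal parametrices. This operator describes the reflection at the lower boundary. Its principal symbol is $(s-\mu)/(s+\mu)$. On $L^2(\R/L\Z)$ we define
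\begin{align*}
 X&=\eta-\alpha+(N-\eta)\chi_0(hD), & Q&=ih^{-1}\chi(hD),\\
 W&=U\mathcal RU\chi_1(hD), & V&=(N'+\alpha)W .
\end{align*}
By \eqref{symbol}, $(N-\eta)\chi_0(hD)=O(1)$. The Fourier multiplier $\eta-\alpha+Q$ has modulus at least $c/h$. So for large $C_0$ we have in $B_h$
\begin{equation}\label{bounds}
 \|X^{-1}\|\le1,\qquad \|(X+Q)^{-1}\|\le Ch,\qquad
 \|W\|+h\|V\|\le Ce^{-4a\Im\zeta}.
\end{equation}
The operators $Q$, $V$ and $W$ have rank $O(1/h)$.

\subsection{The characteristic determinant}

\begin{lemma}\label{determinant}
For small $h$ there is a function $\mathcal D$, holomorphic in $B_h$, with the following properties.
\begin{enumerate}
\item If $\mathcal D(\zeta)=0$, then $k^2$ is an eigenvalue of $H_\alpha$.
\item $\log|\mathcal D|\le Ch^{-1}\log(1/h)$.
\item On the line $\Im\zeta=Y$ we have $\mathcal D=1+O(h)$ and
\[
 \log\mathcal D=-\sum_{m=1}^M\frac1m\Tr(X^{-1}V)^m+O(h^M).
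\]
\end{enumerate}
\end{lemma}
\begin{proof}
List the upper boundary first, and put
\[
 A=i\Lambda(k)-\operatorname{diag}(\alpha,-\alpha),\qquad
 \tilde A=A+\operatorname{diag}(Q,0).
\]
Then $k^2$ is an eigenvalue exactly when $A$ has a kernel. By \eqref{vodev}, $\tilde A$ is a small perturbation of $\operatorname{diag}(\eta-\alpha+Q,\eta+\alpha)$, so $\|\tilde A^{-1}\|\le Ch$ in $B_h$. Let $G$ be the upper left block of $\tilde A^{-1}$. Let $\mathcal K=(X+Q)^{-1}(V-QW)$, which has norm at most $1/2$. Define
\[
 \mathcal D:=\det(1-GQ)\,\det(1-\mathcal K)\,\det(1+X^{-1}Q).
\]

\emph{Ad 1 and 2.} The first factor vanishes exactly when $A$ has a kernel. The other two never vanish, by \eqref{bounds}. Each perturbation of the identity has rank and norm $O(1/h)$.

\emph{Ad 3.} On this line $\|W\|+h\|V\|+\|\mathcal K\|\le Ch^4$. Put
\[
 Z_0=X-V,\qquad Z_1=Z_0+Q(1+W)=(X+Q)(1-\mathcal K).
\]
Given $\phi$ of norm one, let
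\[
 u=Z_1^{-1}Q\phi=\sum_{l\ge0}\mathcal K^l(X+Q)^{-1}Q\phi .
\]
For $|\xi|<\xi_1/2$, the operator $h(X+Q)$ is an elliptic pseudodifferential operator. So for $l\le M$ the $l$th term is microlocalized in the image of $\operatorname{supp}\chi$ under $F^{2l}$. Hence $u$ is microlocalized in \eqref{zone}, up to a negligible part which we cut off.

Consider $\psi=Eu+\mathcal PE\mathcal RUu$. Up to negligible errors, $(i\partial_y-\alpha)\psi$ equals
\[
 (N'-\alpha)Uu-(N+\alpha)\mathcal RUu=0
\]
on the lower boundary and $(X-V)u$ on the upper one. The upper trace of $\psi$ is $(1+W)u$. We correct $\psi$ to an exact solution with the same trace by the Dirichlet resolvent, whose norm from $L^2$ to $W^{2,2}$ is $O(1/h)$. This gives $\tilde A(\psi|_{\partial\Omega})=(Q\phi,0)+O(h^{3M})$, and therefore
\[
 GQ=(1+W)Z_1^{-1}Q+O(h^{3M}).
\]
The operator $1-(1+W)Z_1^{-1}Q$ has the inverse $1+(1+W)Z_0^{-1}Q=O(1/h)$, and its determinant is $\det(Z_1^{-1}Z_0)$. Hence $\det(1-GQ)=\det(Z_1^{-1}Z_0)(1+O(h^M))$. Finally,
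\[
 Z_1^{-1}Z_0=(1-\mathcal K)^{-1}(1+X^{-1}Q)^{-1}(1-X^{-1}V),
\]
so $\mathcal D=\det(1-X^{-1}V)(1+O(h^M))$. It remains to expand the logarithm, using $\|X^{-1}V\|\le Ch^3$.
\end{proof}

\subsection{The trace formula}

\begin{lemma}\label{trace}
Let $\gamma_0>5L$ be sufficiently large. For $1\le m\le M$ and $\zeta\in B_h$ with $\Im\zeta=Y$,
\[
 \Tr(X^{-1}V)^m=\frac{(-1)^m}{(2\pi h^2)^m}\sum_r
 \int_{\mathcal C_{m,r}\cap\{\gamma\le\gamma_0\}}
 e^{iS/h}\,e^{i\zeta T}\,\mathcal A+O(h^M).
\]
The sum is finite, and the integrals are taken with respect to Lebesgue measure. The amplitude $\mathcal A$ is a polynomial in $h$ and $\zeta$ with smooth coefficients. It is supported where all steps lie in $(0,Cp)$, with $C$ independent of $p$ and $\nu$. Its value $\mathcal A_0$ at $h=0$ is independent of $\zeta$ and is strictly positive at every minimizer of $S$ on $\mathcal C_{n,3}$.
\end{lemma}
\begin{proof}
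Split $V=V_++V_-$ according to the sign of $\xi$ in $\chi_1$. In $0<\xi<\xi_1/2$, divide the symbol of $hX$ by $p-\xi$ with remainder, order by order in $h$. This gives the microlocal factorization
\[
 hX=\Theta\,\big(p-hD+hb(x)\big),
\]
where $\Theta$ and $hb$ are classical and $b$ is independent of $\xi$. The principal symbol of $\Theta$ is $(s(\xi)-\mu)/(p-\xi)>0$, which equals $p/\mu$ at $\xi=p$. By \eqref{symbol},
\[
 b=\zeta/p+i\beta(x)+O(h|\zeta|^4),\qquad
 \beta:=(\mu/p)\,\partial_y\mathfrak a_0(x,a,p)\in\R .
\]
The resolvent $R=(p/h+b-D)^{-1}$ acts on periodic functions by
\begin{equation}\label{glide}
 (R\phi)(u)=-i\int_{-\infty}^u\exp\Big(i\int_w^u(p/h+b)\Big)\phi(w)\,\dd w .
\end{equation}
Conjugation by a periodic function, bounded in $C^\infty$ together with its reciprocal, turns $R$ into a Fourier multiplier. So $R$ preserves localization in $\xi$, and $X^{-1}V_+=R\Theta^{-1}V_+$ up to a negligible error. The same applies to $V_-$. In particular, products containing both $V_+$ and $V_-$ are negligible.

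The operator $h\Theta^{-1}V_+$ is a product of two operators with kernels of the form \eqref{kernel}, supported where the step lies in $(0,Cp)$. On a link $(u,v,w)$, the product of their leading amplitudes is
\begin{equation}\label{amplitude}
 s(\partial_2d(u,v))-\mu
\end{equation}
times a non-negative factor. This factor is positive when the momenta are positive and lie in \eqref{zone}.

Now integrate the kernel of $(R\Theta^{-1}V_+)^m$ over the diagonal. By \eqref{glide}, the result is an integral over chains, with the exponential
\[
 e^{ik\mathcal L}e^{i(p/h+\zeta/p)\gamma}=e^{iS/h}e^{i\zeta T}.
\]
Each link contributes the constant $-i\cdot h^{-1}\cdot(2\pi h)^{-1}e^{-i\pi/2}=-(2\pi h^2)^{-1}$. Each gap contributes the positive factor $\exp(-\int\beta)$. Since $\Im b\ge Y/p-C$, the region $\gamma>\gamma_0$ contributes $O(h^M)$ if $\gamma_0$ is large. For $\gamma\le\gamma_0$ we expand the exponential of the remaining part of $b$, which is $O(h^{3/5})$. At a minimizer, \eqref{amplitude} is positive for every link, by Lemma~\ref{minimizers}.

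The term with $V_-$ is the same expression for the strip reflected in $x$, and it has the same constant. Its paths run to the left. Read backwards, they are chains with the same $S$ and $T$, because $d$ is symmetric. Reversal only changes the signs of the momenta, so this amplitude is positive at the minimizers too. We add the two amplitudes.
\end{proof}

\subsection{Spectral consequences}

The next lemma lets us use the positivity of $\mathcal A_0$ without knowing that the minimizers are non-degenerate. We write $\hat\theta(t)=\int\theta(\omega)e^{i\omega t}\dd\omega$.

\begin{lemma}\label{tauber}
Let $\mathfrak m$ be a finite positive measure on $[0,\infty)$. Suppose that $v(\epsilon):=\mathfrak m([0,\epsilon])\ge c\epsilon^q$ for small $\epsilon$, where $c,q>0$. Then there are $\theta\in C_0^\infty((1,2))$, $c'>0$ and $\epsilon_i\to0$ such that
\[
 \Big|\int\hat\theta(t/\epsilon_i)\,\dd\mathfrak m\Big|\ge c'v(\epsilon_i),
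 \qquad \int|\psi(t/\epsilon_i)|\,\dd\mathfrak m=O(v(\epsilon_i))
\]
for every Schwartz function $\psi$.
\end{lemma}
\begin{proof}
Let $\epsilon_i$ maximize $v(\epsilon)/\epsilon^{q+1}$ on $[1/i,\infty)$. Then $\epsilon_i\to0$, and $v(R\epsilon_i)\le R^{q+1}v(\epsilon_i)$ for $R\ge1$. This proves the second estimate. Along a subsequence, the measures $\mathfrak m(\epsilon_i\,\cdot)/v(\epsilon_i)$ converge as tempered distributions to a non-zero measure on $[0,\infty)$. Its Fourier transform is the boundary value of a non-zero holomorphic function in a half-plane, so it cannot vanish on $(1,2)$. This yields $\theta$.
\end{proof}

\begin{theorem}\label{main}
Let $\Omega$ be a smooth strip satisfying \eqref{H}. Then there are $c>0$, couplings $\alpha_i\to+\infty$ and eigenvalues $\lambda_i$ of $H_{\alpha_i}$, with $\Re\lambda_i$ comparable to $\alpha_i^2$, such that
\[
 \Im\lambda_i\ge c\,\alpha_i\log\alpha_i .
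\]
\end{theorem}
\begin{proof}
Put $\epsilon_0=1/(10T_0)$. By Lemma~\ref{determinant}.1, it suffices to find zeros of $\mathcal D$ with $\Im\zeta>\epsilon_0\log(1/h)$ for a sequence $h\to0$. Suppose that there are no such zeros for any small $h$.

\emph{The upper bound.} Apply the Borel--Carath\'eodory inequality to $\log\mathcal D$ in discs of radius $Y-\epsilon_0\log(1/h)$ centred on $\Im\zeta=Y$. By Lemma~\ref{determinant},
\[
 |\log\mathcal D|\le Ch^{-1}\log(1/h)\quad\text{for }\
 |\Re\zeta|\le h^{-1/10},\ \ 2\epsilon_0\log(1/h)\le\Im\zeta\le Y .
\]
Take $\varpi\in C_0^\infty((-T_0,T_0))$ equal to $1$ near $[0,4L/p]$, and put
\[
 \phi(\zeta)=\frac1{2\pi}\int\varpi(T)e^{-i\zeta T}\dd T,\qquad
 I(h)=\int_{\Im\zeta=Y,\ |\Re\zeta|\le h^{-1/10}}\phi\,\log\mathcal D\,\dd\zeta .
\]
For every $l$ we have $|\phi(\zeta)|\le C_l\,e^{T_0\Im\zeta}(1+|\zeta|)^{-l}$ in the upper half-plane. Move the contour down to $\Im\zeta=2\epsilon_0\log(1/h)$. The vertical sides contribute $O(h^\infty)$, and $e^{T_0\Im\zeta}=h^{-1/5}$ on the new line. Hence
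\begin{equation}\label{upper}
 I(h)=O(h^{-5/4}).
\end{equation}

\emph{The expansion.} We now evaluate $I(h)$ on the original line by Lemmata~\ref{determinant} and~\ref{trace}. The remainders contribute $O(h^Me^{T_0Y})=O(1)$. In the other terms we extend the integration to the whole line, at the cost of $O(h^\infty)$. The integration replaces $\zeta^le^{i\zeta T}$ by $(-i\partial_T)^l\varpi(T)$. So $I(h)=I_1(h)+O(1)$, where $I_1$ is the finite sum
\begin{equation}\label{expansion}
 I_1(h)=-\sum_{m\le M}\ \sum_{r}\ \sum_{l\ge0}\frac{(-1)^m}{m(2\pi)^m}\,h^{l-2m}
 \int_{\mathcal C_{m,r}}e^{iS/h}\,\mathcal B_l .
\end{equation}
The functions $\mathcal B_l$ are bounded, independent of $h$ and supported in $T\le T_0$, and $\mathcal B_0=\varpi(T)\mathcal A_0$.

Let $S_0$ be the minimum of $S$ on $\mathcal C_{n,3}$. On the supports we have $\gamma\le5L$, all steps are $O(p)$, and $m=O(1/p)$. Therefore $S=4am+O(p)$. For $m=n$, formula \eqref{action} gives more precisely $S=4an+p(rL+O(\nu))$. The implied constants do not depend on $p$ and $\nu$, which we have taken small. So $S$ stays away from $S_0$ in every term with $(m,r)\ne(n,3)$.

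At a minimizer, $T\le5an+3L/p\le4L/p$. By Lemma~\ref{trace} and compactness, there is $\delta>0$ such that $\mathcal B_0\ge c>0$ on the subset $\{S<S_0+\delta\}$ of $\mathcal C_{n,3}$. Let $\mathfrak m$ be the image, under $S-S_0$, of the measure with density $\mathcal B_0$ on this subset.

\emph{The lower bound.} Take a minimizer, with $N_0\ge3$ positive gaps. It is an interior critical point of $S$ on the face where the other $n-N_0$ gaps vanish. This face has dimension $2n+N_0$. Moving by $\sqrt\epsilon$ within the face and opening the zero gaps by $\epsilon$ changes $S$ by $O(\epsilon)$. Hence
\[
 v(\epsilon)=\mathfrak m([0,\epsilon])\ge c\,\epsilon^{(2n+N_0)/2+n-N_0}\ge c\,\epsilon^{2n-3/2}.
\]
Take $\theta$ and $\epsilon_i$ from Lemma~\ref{tauber}, and put
\[
 J(\epsilon)=\epsilon\int\theta(\epsilon\omega)\,\omega^{-2n}e^{-i\omega S_0}I_1(1/\omega)\,\dd\omega .
\]
By \eqref{upper}, $J(\epsilon)=O(\epsilon^{2n-5/4})$. On the other hand, insert \eqref{expansion} and integrate in $\omega$ first. The chains on which $S$ stays away from $S_0$ contribute $O(\epsilon^\infty)$. On the remaining chains $|\mathcal B_l|\le C\mathcal B_0$, so the terms with $l\ge1$ contribute $O(\epsilon_iv(\epsilon_i))$ to $J(\epsilon_i)$. The term with $l=0$ is a fixed non-zero multiple of $\int\hat\theta(t/\epsilon_i)\dd\mathfrak m$. Thus
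\[
 |J(\epsilon_i)|\ge c\,v(\epsilon_i)\ge c\,\epsilon_i^{2n-3/2},
\]
which is a contradiction.
\end{proof}

\begin{corollary}\label{cor}
If $\Omega$ is analytic and $\sigma(H_\alpha)\subset\R$ for all sufficiently large $\alpha$, then Clairaut's law holds. For an open dense set of smooth strips, $H_\alpha$ has non-real eigenvalues for an unbounded set of couplings.
\end{corollary}

\begin{remark}
Let $K=\omega(x)^2$, where $\omega$ is analytic and $0<\omega<\pi/(2a)$. Then $f=\cos(\omega y)/\cos(\omega a)$ and $\tau=\sin(2\omega a)/\omega$, which is strictly decreasing in $\omega$. So Theorem~\ref{main} applies whenever $\omega$ is not constant. This includes positively curved strips arbitrarily close to the spherical one.
\end{remark}

\section{Strips with curvature of one sign}\label{S.sign}

\subsection{Positive curvature}

We call $\Omega$ a \emph{Zoll strip} if all geodesics near $\Gamma$, and all geodesics that never leave $\overline\Omega$, are closed with a common period. This fails, for example, if the linearized Poincar\'e map of $\Gamma$ has infinite order. When $K\ge0$, the function $f$ is even and concave in $y$, so $f\ge1$.

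\begin{lemma}\label{rigid}
An analytic strip with $K\ge0$ which satisfies Clairaut's law is a surface of revolution or a Zoll strip.
\end{lemma}
\begin{proof}
We may assume $f\not\equiv1$. Then the boundary curvature $\kappa:=-\partial_yf(\cdot,a)\ge0$ has finitely many zeros. Extend the metric to a slightly wider cylinder. Write unit vectors as $(x,y,\vartheta)$, where $\vartheta$ is the angle with $\partial_x$, and let $\mathcal G^t$ be the geodesic flow.

\emph{Continuation to all angles.} Since $F$ preserves area and $\xi$, the shift $x'-x$ depends on $\xi$ only. By \eqref{generating}, so does the length. Thus, for $\vartheta$ near $\pi/2$,
\begin{equation}\label{crossing}
 \mathcal G^{\ell(\vartheta)}(x,-a,\vartheta)=(x+\rho(\vartheta),a,\vartheta)
 \quad\text{for all }x,\qquad \ell'=\rho'\cos\vartheta,
\end{equation}
and the open arcs lie in $\Omega$. Let $I\subset(0,\pi)$ be the maximal open interval about $\pi/2$ where this holds.

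We claim that $\ell$ is bounded on $I$. Since $f\ge1$, we have $\ell\ge|\rho|$. With $\xi=\cos\vartheta$, the positive function $\varsigma=\ell-\xi\rho$ satisfies $\dd\varsigma/\dd|\xi|=-\rho\operatorname{sgn}\xi\le\varsigma$. Hence $\ell-|\rho|\le\varsigma\le2ae$. Moreover, there is $\delta>0$ such that every geodesic arc of length $L$ in $\overline\Omega$ changes $x$ by at most $L-\delta$. Otherwise compactness would give a geodesic circle $y=\mathrm{const}$ on which $f=1$ and $\partial_yf=0$, and concavity would force $f\equiv1$. The two estimates prove the claim.

Consider the Jacobi field obtained by varying $x$ in \eqref{crossing}. Its normal component equals $\sin\vartheta$ at both ends and can only have simple zeros. It has none for $\vartheta=\pi/2$. Hence it has none for $\vartheta\in I$, and none on the limiting arcs at an endpoint $\vartheta_*\in(0,\pi)$ of $I$. The limiting arcs therefore define a local diffeomorphism with values in $\overline\Omega$, so their interiors avoid the boundary. By transversality and analyticity, \eqref{crossing} then extends past $\vartheta_*$. Thus $I=(0,\pi)$. For each $\vartheta$ the arcs foliate $\overline\Omega$, since they define a covering which is one-to-one over the lower boundary.

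\emph{Tangent geodesics.} Take $\vartheta_i\to0$ such that $\ell(\vartheta_i)\to\ell_0$ and $\rho(\vartheta_i)\to\rho_0$. Choose $x_0$ with $\kappa(x_0+\rho_0)\ne0$. The angle of $\mathcal G^t(x_0,-a,0)$ has non-zero derivative at $t=\ell_0$. So the condition that $\mathcal G^t(x_0,-a,\vartheta)$ have angle $\vartheta$ determines $t$, and hence the shift, as analytic functions of $\vartheta$ near $0$. We denote them again by $\ell$ and $\rho$. They satisfy \eqref{crossing} for small $\vartheta$ of either sign, because the first identity there holds at the points $\vartheta_i$. Combining \eqref{crossing} with its mirror image gives
\begin{equation}\label{return}
 \mathcal G^{t_*(\vartheta)}(x,-a,\vartheta)=(x+c_*(\vartheta),-a,\vartheta),
\end{equation}
where $t_*(\vartheta)=\ell(\vartheta)+\ell(-\vartheta)$ and $c_*(\vartheta)=\rho(\vartheta)+\rho(-\vartheta)$. Note that $t_*'=c_*'\cos\vartheta$.

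Where $\kappa>0$, the geodesic through $(x,-a,-\vartheta)$, with $\vartheta>0$ small, makes a short chord in $y<-a$. It returns at some $(x',-a,\vartheta')$. Its length $b(x,x')$ is the distance between its endpoints. We use the following fact, as in \cite{LSU}: if a translation by $c$ preserves $b$ locally, then $f(x+c,y)\equiv f(x,y)$. Indeed, otherwise take the first Taylor coefficient in $y+a$ of the difference which does not vanish identically. Near a point where it is non-zero, one of the two metrics makes all short exterior chords strictly shorter than the other does.

Suppose first that $c_*$ is not constant. By \eqref{return}, the geodesic has mean velocity $c_*/t_*$ in the $x$ direction. This function is even and analytic. It is not constant, since $t_*'=c_*'\cos\vartheta$. It therefore determines $|\vartheta|$ for small $\vartheta$, and so $\vartheta'=\vartheta$ for all short chords. Then $(\partial_1+\partial_2)b=\cos\vartheta'-\cos\vartheta=0$. Hence all small translations preserve $b$, and $f$ is independent of $x$.

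Suppose now that $c_*$, and hence $t_*$, is constant. Then $\mathcal G^{t_*}$ maps the chord from $x$ to $x'$ onto a chord of the same length from $x+c_*$ to $x'+c_*$. So $f$ has period $c_*$. If $c_*/L$ is irrational, $f$ is again independent of $x$.

Finally let $qc_*\in L\Z$ for a positive integer $q$. Then $\mathcal G^{qt_*}$ is the identity on an open set of unit vectors accumulating at $(x,-a,0)$. By the limits $\vartheta\to0,\pi$ of \eqref{crossing} and by reflection, geodesics tangent to the boundary never leave $\overline\Omega$. So the directions at a given point whose geodesics do leave are, up to sign, those of the arcs \eqref{crossing} with $\vartheta\in(0,\pi)$. These form an open arc of directions, disjoint from its opposite. The remaining directions thus form a compact subset of the projectivized tangent bundle of $\overline\Omega$ with non-empty connected fibres. This subset is connected. By analytic continuation, $\mathcal G^{qt_*}$ is the identity near all of it, and $\Omega$ is a Zoll strip.
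\end{proof}

The converse is a one-dimensional statement. It covers the sphere, for which it was conjectured in \cite{KS}.

\begin{lemma}\label{converse}
If $\Omega$ is a surface of revolution with $K\ge0$, then $\sigma(H_\alpha)\subset\R$ for all $\alpha\in\R$.
\end{lemma}
\begin{proof}
The flat case is contained in \cite{KBZ}, so let $f\not\equiv1$. Separate the factor $e^{i\xi x}$ and use the variable $t=\int_0^y\dd y/f\in[-t_0,t_0]$. The problem becomes
\[
 \psi_{tt}+q\psi=0,\qquad q:=\lambda f^2-\xi^2,\qquad (\psi_t+i\alpha\psi)(\pm t_0)=0 .
\]
Let $\lambda_0^N<\lambda_1^N<\dots$ and $\lambda_1^D<\lambda_2^D<\dots$ be the Neumann and Dirichlet eigenvalues. Always $\lambda_{l-1}^N<\lambda_l^D$. We claim that also $\lambda_l^D\le\lambda_l^N$.

Let $\psi$ be the Neumann eigenfunction for $\lambda=\lambda_l^N$, where $l\ge1$. Then $q(0)>0$. Since $\lambda_l^N-\xi^2$ decreases strictly in $\xi^2$, we may assume by continuity that $q(t_0)\ne0$. By concavity, the zeros of $q$ are simple. On each of the $l+1$ nodal intervals, $|\psi|$ attains its maximum at a zero of $\psi_t$. There $q>0$: a critical point with $q<0$ is a strict local minimum of $|\psi|$, and one with $q=0$ is an inflection point.

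On the interval where $q>0$, the function $w=q^{-1/2}\psi_t$ solves
\[
 w_{tt}+\big(q-q^{1/2}(q^{-1/2})_{tt}\big)w=0 .
\]
The derivative $(q^{-1/2})_t=\lambda(-\partial_yf)\,f^2q^{-3/2}$ is odd. For $t\ge0$ it is the product of the non-negative non-decreasing functions $\lambda(-\partial_yf)$ and $f^2q^{-3/2}$. Thus $(q^{-1/2})_{tt}\ge0$. Consequently $\int(w_t^2-qw^2)\le0$ on each of the $l$ intervals between the above zeros of $\psi_t$. The minimax principle proves the claim.

Let $\psi_e$ and $\psi_o$ be the even and odd solutions, normalized at $t=0$. The eigenvalue equation reads $\mathcal N(\lambda)+\alpha^2\mathcal E(\lambda)=0$, where $\mathcal N=\partial_t\psi_e\,\partial_t\psi_o$ and $\mathcal E=\psi_e\psi_o$ at $t_0$. These entire functions have order $1/2$ and are positive for negative $\lambda$. Their zeros are the $\lambda_l^N$ and the $\lambda_l^D$, respectively. Let $\Im\lambda>0$. By Hadamard's theorem, $-\arg(\mathcal N/\mathcal E)$ is the total angle subtended at $\lambda$ by the intervals $[\lambda_{l-1}^N,\lambda_l^D]$. These do not overlap, so the angle lies in $(0,\pi)$. Hence $\mathcal N/\mathcal E\ne-\alpha^2$. The lower half-plane follows by conjugation.
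\end{proof}

Corollary~\ref{cor} and Lemmata~\ref{rigid} and~\ref{converse} give the following characterization.

\begin{theorem}\label{positive}
Let $\Omega$ be an analytic strip with $K\ge0$ which is not a Zoll strip. Then the following are equivalent:
\begin{enumerate}
\item $\sigma(H_\alpha)\subset\R$ for all $\alpha\in\R$;
\item $\sigma(H_\alpha)\subset\R$ for all sufficiently large $\alpha$;
\item $\Omega$ is a surface of revolution.
\end{enumerate}
\end{theorem}

\subsection{Negative curvature}

Here the obstruction is different and needs no analyticity. It relates real couplings to imaginary ones, for which $H_\alpha$ is self-adjoint.

\begin{lemma}\label{pick}
Let $\Omega$ be any smooth strip with $\sigma(H_\alpha)\subset\R$ for all $\alpha\in\R$. Then $H_{i\beta}\ge-\beta^2$ for all $\beta>0$.
\end{lemma}
\begin{proof}
For $\Im\lambda>0$, let $\Lambda_e$ and $\Lambda_o$ be the Dirichlet-to-Neumann maps on $y=a$ for the even and the odd solutions of $-\Delta\psi=\lambda\psi$. Both are injective. If $u$ and $v$ are the traces of the even and odd parts of $\psi$, the boundary conditions read
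\[
 \Lambda_eu+i\alpha v=0,\qquad \Lambda_ov+i\alpha u=0 .
\]
So, for complex $\alpha$, the number $\lambda$ is an eigenvalue of $H_\alpha$ exactly when $z=\alpha^2$ is an eigenvalue of $\mathcal M(\lambda):=-\Lambda_o\Lambda_e$. The operator $\mathcal M(\lambda)$ has no real eigenvalues. For $z\ge0$ this is the hypothesis, and for $z<0$ it follows from self-adjointness.

For $|\lambda|\ge c$ in a closed subsector of the upper half-plane, $\Lambda_e$ and $\Lambda_o$ are pseudodifferential operators with parameter. Their common symbol is obtained from the Riccati equation
\[
 \partial_y\Lambda+\Lambda^2+(\partial_yf/f)\Lambda=(f^{-1}D)^2-\lambda ;
\]
compare \cite{LU,LS}. The principal term on the boundary is $(\xi^2-\lambda)^{1/2}$. The later terms are homogeneous of degrees $0,-1,\dots$ in $(\xi,\sqrt\lambda)$. They are polynomials in $\xi$, $\lambda$ and $(\xi^2-\lambda)^{-1/2}$. They all vanish at $\lambda=0$, because $\pm f^{-1}D$ then solves the equation exactly. So $\Lambda_{e,o}-(D^2-\lambda)^{1/2}$ has a symbol which is $O(|\lambda|/(\xi^2+|\lambda|))$, together with its derivatives. It follows that
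\[
 \mathcal M(\lambda)=\lambda-D^2+\mathcal S(\lambda),
\]
where $\mathcal S$ is compact and holomorphic, with norm $O(|\lambda|^{1/2})$ in such sectors.

By compactness, the eigenvalues satisfy $\Im z\to\Im\lambda$ as $z\to\infty$, locally uniformly in $\lambda$. Hence the number of eigenvalues with $\Im z<0$ is finite and locally constant. It is zero for large imaginary $\lambda$, and so it is always zero. Put
\[
 w(\lambda):=\sup\big(\{0\}\cup\{\Im\lambda-\Im z : z\in\sigma(\mathcal M(\lambda))\}\big).
\]
This function is continuous. Where it is positive, it is locally $\Im\lambda$ plus the logarithm of the spectral radius of $e^{i\mathcal M(\lambda)}$ on a finite-dimensional spectral subspace. The logarithm of the spectral radius of a holomorphic family is subharmonic \cite{Ves}, so $w$ is subharmonic. We have $0\le w\le\Im\lambda$ and $w\le\|\mathcal S\|$. Thus $w$ tends to zero on the real axis and is $o(|\lambda|)$ uniformly at infinity. By the Phragm\'en--Lindel\"of principle, $w=0$. In other words, $\Im z\ge\Im\lambda$ for all eigenvalues.

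The lowest eigenvalue $\lambda_0(z)$ of $H_{i\beta}$ is simple, and hence analytic in $z=-\beta^2<0$. It tends to $0$ as $z\to0$. If $\lambda_0'(z)>1$ at some point, then $\Im\lambda_0(z+i\epsilon)>\epsilon$ for small $\epsilon>0$, contrary to what we have just proved. So $\lambda_0'\le1$, and $\lambda_0(z)\ge z$.
\end{proof}

\begin{theorem}\label{negative}
Let $\Omega$ be a smooth strip with $K\le0$. Then $\sigma(H_\alpha)\subset\R$ for all $\alpha\in\R$ if and only if $K=0$.
\end{theorem}
\begin{proof}
Sufficiency is known from \cite{KBZ}. For necessity, note that $\psi=e^{y}$ belongs to the domain of $H_{i}$. Lemma~\ref{pick} with $\beta=1$ gives
\[
 0\le(\psi,H_{i}\psi)+\|\psi\|^2
 =-2\int_0^L\!\!\int_0^a\partial_yf\,\sinh(2y)\,\dd y\,\dd x .
\]
As $f$ is even and convex in $y$, we have $\partial_yf\ge0$ for $y>0$. Hence $f\equiv1$.
\end{proof}

\section{Concluding remarks}\label{S.end}

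Table~\ref{summary} collects the results. Compared with the constant-curvature picture of \cite{KS}, the main change is that positive curvature alone does not keep the spectrum real.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
curvature & class of strips & spectrum real for every $\alpha$ \\ \hline\hline
arbitrary & smooth, $\tau$ Morse & never \\ \hline
arbitrary & analytic & only if Clairaut's law holds \\ \hline
$K\ge0$ & analytic, not Zoll & exactly for surfaces of revolution \\ \hline
$K\le0$ & smooth & exactly for flat strips \\ \hline
\end{tabular}
\caption{Reality of the spectrum for variable curvature.}\label{summary}
\end{table}

Several questions are not settled here. We do not know whether a Zoll strip without rotational symmetry can obey Clairaut's law or have real spectrum for all couplings. For curvature of changing sign, Corollary~\ref{cor} and Lemma~\ref{pick} give necessary conditions only. Finally, Theorem~\ref{main} produces non-real eigenvalues along a sequence of couplings. It would be interesting to know whether they are present for every large $\alpha$, and whether a typical strip has them for every $\alpha\ne0$.

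\end{document}
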